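\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\def\t{\otimes}
\def\Proof{\noindent \emph{Proof.} }
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\pp{\mathfrak{p}}
\def\OO{\mathcal{O}}
\def\GG{\Gamma}
\def\wh{\widehat}
\def\wB{\widetilde{B}}
\def\ser#1#2{#1\langle\!\langle #2\rangle\!\rangle}
\def\depth{\mathop{\rm depth}\nolimits}
\def\pd{\mathop{\rm pd}\nolimits}

\begin{document}

\title{On Fatou's lemma for algebraic series in noncommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68Q70, 68Q45, 16W60, 13D02, 13J15}
\keywords{Algebraic series, weighted context-free grammar, Fatou extension,
bounded language, linear grammar, non-crossing chords}

\begin{abstract}
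The Fatou problem for algebraic series asks whether a series with integer
coefficients, generated by a context-free grammar with rational weights, is
generated by one with integer weights. We prove that the answer is yes for every
series with bounded support. We also prove that the corresponding statement for
linear grammars is false. The first result comes from a criterion for algebraicity
in terms of crossing pairs of poles. The problem for arbitrary supports is not
settled here.
\end{abstract}

\maketitle

\section*{Introduction}
A rational function whose Taylor coefficients are integers is a quotient $P/Q$ of
two integer polynomials with $Q(0)=1$. This is Fatou's lemma \cite{Fa}. It remains
true in noncommuting variables: an integer series recognized by a finite automaton
with rational weights is recognized by one with integer weights, cf.~\cite{Fl} and
\cite{BR}, chapter 7. One says that $\QQ$ is a \emph{Fatou extension} of $\ZZ$ for
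rational series.

After the rational series come the algebraic series of Chomsky and
Sch\"utzenberger \cite{CS}, which are generated by weighted context-free grammars
(cf.~\cite{SS}, \cite{PS} for the general theory). The Fatou problem asks whether
a $\QQ$-algebraic series with integer coefficients is $\ZZ$-algebraic. For one
letter this follows from Artin approximation (cf.~\ref{existence}). For several
letters we know of no earlier result in either direction.

We solve the problem for the series with \emph{bounded} support, that is, with
support contained in $w_1^*\cdots w_n^*$ for some words $w_1,\ldots ,w_n$. We do
not solve it for arbitrary supports.
\medskip

\noindent {\bf Theorem.} \emph{A $\QQ$-algebraic series with integer coefficients
and bounded support is $\ZZ$-algebraic.}
\medskip

A series supported on $a_1^*\cdots a_n^*$ is encoded by a commutative series
$f(x_1,\ldots ,x_n)$, and we denote it by $\wh f$. A grammar writes $f$ as a sum of
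fractions. Each factor of a denominator depends on two variables, so it can be drawn
as a chord of an $n$-gon, and the chords of one fraction do not cross. The
difficulty is that a pole may occur in several fractions and cancel in the sum. Such
a pole can have a non-integral expansion even though $f$ is integral. The following
criterion, stated precisely in \ref{criterion}, shows that these extra poles are
never needed.
\medskip

\noindent {\bf Theorem.} {\it Let $f=N/\prod_{i<j}q_{ij}(x_i,x_j)$, where $N$ and
the $q_{ij}$ are polynomials in one-variable algebraic series with integer
coefficients, and $q_{ij}(0,0)=1$. The following conditions are equivalent:

\noindent (a) $\wh f$ is $\ZZ$-algebraic,

\noindent (b) $\wh f$ is $\QQ$-algebraic,

\noindent (c) $N$ lies in the ideal $(q_{ik},q_{jl})$ whenever $i<j<k<l$.}
\medskip

For linear grammars extra poles are needed, and Fatou's lemma fails, already for a
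bounded support.
\medskip

\noindent {\bf Theorem.} \emph{For $f=1/(1-x_1+x_2)(1-x_2+x_3)$ the integer series
$\wh f$ is generated by a linear grammar with rational weights, but by no linear
grammar with integer weights.}
\medskip

Non-crossing conditions for bounded languages go back to Ginsburg and Spanier
\cite{GS}. The closest earlier work is Makarov's \cite{Ma}, where bounded algebraic
series over the field with two elements are described by fractions with non-crossing
denominators. Proposition \ref{planar} is that description over an arbitrary ring.
Koechlin \cite{Ko} used crossing poles to prove inherent ambiguity, which is close
to the implication (b) $\Rightarrow$ (c). Equivalence of weighted grammars on bounded
languages is studied in \cite{BCNSW}. To our knowledge the implication
(c) $\Rightarrow$ (a) and the two results on Fatou's lemma are new.

In section 1 we translate algebraicity into a statement about non-crossing
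fractions. Section 2 is pure commutative algebra and does not depend on the rest: it
computes the ideal of numerators of these fractions. In section 3 we introduce the
rings to which this computation applies, and we find integral denominators. The
criterion and the main theorem are proved in section 4. Section 5 treats linear
grammars, and section 6 compares the results and says what is left open.
\medskip

\noindent {\bf Notation.} Coefficient rings are commutative. The algebra of series
over $R$ on a finite alphabet $X$ is denoted $\ser RX$, and $(y,w)$ is the
coefficient of the word $w$ in $y$. For $f\in R[[x_1,\ldots ,x_n]]$ we define
$\wh f\in \ser R{a_1,\ldots ,a_n}$ by replacing each monomial
$x_1^{k_1}\cdots x_n^{k_n}$ by the word $a_1^{k_1}\cdots a_n^{k_n}$. Projective
dimension is denoted $\pd$. For depth, flatness and completion we refer to
\cite{Mat}.

\section{Algebraic series and non-crossing fractions}
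We recall what an algebraic series is, and we describe the ones which are supported
on $a_1^*\cdots a_n^*$.

\subsection{Proper systems}\label{proper}
A \emph{proper system} over $R$ is a finite system of equations $y_m=P_m$, where the
$P_m$ are noncommutative polynomials over $R$ in the letters and the unknowns, and
neither the empty word nor a single unknown occurs as a monomial. It has a unique
solution in series without constant term. A series is \emph{$R$-algebraic} if it is
the sum of a constant and a component of such a solution. It is \emph{$R$-linear} if
the system can be chosen with at most one unknown in each monomial.

We use the following classical facts, cf.~\cite{SS}, \cite{KS}, \cite{Ja}.
\smallskip

\noindent (i) The $R$-algebraic series form a subalgebra of $\ser RX$.

\noindent (ii) Let $g,u_m,v_m$ be finitely many $R$-algebraic series, such that each
product $u_mv_m$ has a factor without constant term. Then the unique solution of
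$h=g+\sum_m u_mhv_m$ is $R$-algebraic.

\noindent (iii) Let $\phi:Y^*\to X^*$ be a morphism which erases no letter, and let
$W\subset Y^*$ be a rational language. Then $R$-algebraicity is preserved by $\phi$
and by the regulated rational transduction $y\mapsto \sum_{u\in W}(y,\phi(u))\,u$.
\smallskip

We denote by $A_R\subset R[[x]]$ the ring of $R$-algebraic series in one letter. The
Jacobian matrix of a proper system is the identity at the origin, so the elements of
$A_{\QQ}$ are algebraic over $\QQ(x)$ in the usual sense.

\subsection{Components}\label{components}
For $y\in \ser R{a_1,\ldots ,a_n}$ and $i\leq j$ we put
\[ y_{ij}:=\sum (y,a_i^{k_i}\cdots a_j^{k_j})\,x_i^{k_i}\cdots x_j^{k_j}
\in R[[x_i,\ldots ,x_j]]\ .\]
In particular $(\wh f\,)_{1n}=f$. The components of a product are given by
\begin{equation}\label{product}
(yz)_{ij}=\sum_{l=i}^{j}y_{il}\,z_{lj}-\sum_{l=i}^{j-1}y_{il}\,z_{l+1,j}\ .
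\end{equation}
This is an iterated form of the unital infinitesimal relation between concatenation
and deconcatenation, cf.~Loday and Ronco \cite{LR}. To check it, cut a word of
$a_i^*\cdots a_j^*$ as $uv$. Let $l_0$ be the index of the last letter of $u$ (or $i$
if $u$ is empty), and let $l_1$ be the index of the first letter of $v$ (or $j$ if
$v$ is empty). The cut is counted for $l_0\leq l\leq l_1$ in the first sum and for
$l_0\leq l<l_1$ in the second, hence once altogether.

\subsection{Definition}
A \emph{chord} is a two-element subset of $\{1,\ldots ,n\}$. The chords $\{i,k\}$ and
$\{j,l\}$ \emph{cross} if $i<j<k<l$. A set of chords is \emph{non-crossing} if no two
of them cross. A \emph{denominator} for the chord $\{k,l\}$ is a finite sum
$\sum_m\alpha_m(x_k)\beta_m(x_l)$ with $\alpha_m,\beta_m\in A_R$ and constant term 1.

A series in $x_i,\ldots ,x_j$ is \emph{$R$-planar} if it is a finite sum of fractions
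\begin{equation}\label{fraction}
\frac{\alpha_i(x_i)\cdots \alpha_j(x_j)}{\prod_{e\in T}q_e}\ ,
\end{equation}
where the $\alpha_l$ lie in $A_R$, the set $T$ is a non-crossing set of chords
contained in $[i,j]$, and $q_e$ is a denominator for $e$.

\begin{prop}\label{planar}
Let $f\in R[[x_1,\ldots ,x_n]]$. The series $\wh f$ is $R$-algebraic if and only if
$f$ is $R$-planar.
\end{prop}

\Proof By adding unknowns we can put any proper system in the form $y=\ell+Q(y,y)$,
where $y$ is the vector of unknowns, $\ell$ is linear in the letters and $Q$ is
bilinear over $R$. We show by induction on $j-i$ that the entries of $y_{ij}$ are
planar. The entries of $y_{ii}$ lie in $A_R$, as one sees by setting the other
letters equal to 0. For $i<j$ formula (\ref{product}) gives
\[ y_{ij}-Q(y_{ii},y_{ij})-Q(y_{ij},y_{jj})=\ell_{ij}+\sum_{i<l<j}Q(y_{il},y_{lj})
-\sum_{i\leq l<j}Q(y_{il},y_{l+1,j})\ .\]
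The right side is planar, since a chord in $[i,l]$ never crosses a chord in $[l,j]$.
The left side is $M y_{ij}$, where $M$ is a matrix whose entries are sums of products
$\alpha(x_i)\beta(x_j)$ and whose constant term is the identity. So $\det M$ is a
denominator for $\{i,j\}$. This chord crosses no chord in $[i,j]$, and Cramer's rule
shows that $y_{ij}$ is planar.

Conversely, let $h$ be a fraction (\ref{fraction}). We show by induction on $j-i$
that $\wh h$ is algebraic. This is clear for $i=j$. For $i<j$ write $h=g/q$, where
$q$ is the denominator attached to $\{i,j\}$ (or 1 if there is none).

If $j=i+1$, then $\wh g=\wh{\alpha}_i\wh{\alpha}_j$ is algebraic. If $j>i+1$, let $l$
be the largest index smaller than $j$ such that $\{i,l\}\in T$, or $l=i+1$ if there
is none. Every chord of $T$ other than $\{i,j\}$ lies in $[i,l]$ or in $[l,j]$.
Hence $g=g'g''$, where $g'$ and $g''$ are fractions on these two intervals. They share
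only the variable $x_l$, so $\wh g=\wh{g'}\,\wh{g''}$ is algebraic.

Finally, write $q=1-\sum_m\alpha_m(x_i)\beta_m(x_j)$, where each product has a factor
without constant term. Then $\wh h=\wh g+\sum_m\wh{\alpha}_m\,\wh h\,\wh{\beta}_m$,
and we conclude by \ref{proper} (ii). \hfill $\square$

\section{The ideal of numerators}
Over a common denominator, the non-crossing fractions have numerators which generate
an ideal. We prove that this ideal is cut out by the crossing pairs alone.

\subsection{Definition}\label{independent}
We view a set of chords $\GG$ as a graph on $\{1,\ldots ,n\}$. It is a \emph{forest}
if it has no cycle, and $r(\GG)$ denotes the largest size of a forest contained in
$\GG$. Two distinct chords always form a forest. So do three distinct chords of which
two cross, because any two sides of a triangle share a vertex.

Let $B$ be a noetherian domain. A family $(q_e)$ of elements of $B$, indexed by the
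chords, is \emph{independent} if
\[ \depth B_{\pp}\geq |F| \]
for every forest $F$ and every prime $\pp$ which contains $q_e$ for all $e\in F$. In
that case the $q_e$ are non-zero. An associated prime $\pp$ of $B/(q_e)$ satisfies
$\depth B_{\pp}=1$, so it contains no other member of the family. Hence $q_{e'}$ is a
non-zero-divisor modulo $q_e$ for $e'\neq e$.

For a set of chords $\GG$ we define the ideal
\[ I(\GG):=\Big(\prod_{e\in \GG\setminus T}q_e\ :\ T\subset \GG
\hbox{ non-crossing}\Big)\subset B\ .\]
If $\GG$ is non-crossing, then $I(\GG)=B$.

\begin{lemma}\label{shortest}
Let $e=\{i,j\}$ be a chord of $\GG$ for which $j-i>0$ is minimal, and suppose that
some chord of $\GG$ crosses $e$. Let $\GG'$ be the set of chords of
$\GG\setminus\{e\}$ which do not cross $e$. Then $r(\GG)\geq r(\GG')+1$. If $\GG'$
contains two crossing chords, then $r(\GG)\geq 4$.
\end{lemma}

\Proof Let $e'\in \GG$ cross $e$, and let $v$ be its endpoint with $i<v<j$. A chord
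through $v$ which does not cross $e$ lies in $[i,j]$ and is shorter than $e$. So $v$
lies on no chord of $\GG'\cup\{e\}$. Therefore adding $e'$ to a forest in
$\GG'\cup\{e\}$ gives a forest. Apply this first to a largest forest of $\GG'$, and
then to $\{d,d',e\}$, where $d,d'\in\GG'$ cross. \hfill $\square$

\begin{thm}\label{ideal}
Let $(q_e)$ be an independent family in $B$. For every set of chords $\GG$ the
following hold:

\noindent a) $\pd I(\GG)\leq \max(1,r(\GG)-2)$,

\noindent b) if $\pp$ is an associated prime of $B/I(\GG)$, then $\depth B_{\pp}=2$
and the set $\GG_{\pp}:=\{e\in \GG\mid q_e\in \pp\}$ consists of two crossing chords,

\noindent c) $I(\GG)$ is the intersection of the ideals $(q_e,q_{e'})$, taken over
the crossing pairs $e,e'$ of $\GG$.
\end{thm}

\Proof We use induction on $|\GG|$. There is nothing to prove for the empty set.
\smallskip

\noindent a) Choose a shortest chord $e$ of $\GG$ and put $\GG''=\GG\setminus\{e\}$.
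If no chord of $\GG$ crosses $e$, then $I(\GG)=I(\GG'')$ and we are done. Otherwise
let $\GG'$ be as in Lemma \ref{shortest}, and let $\mu$ be the product of the
$q_{e'}$ for the chords $e'\in \GG$ which cross $e$. Sorting the non-crossing subsets
according to whether they contain $e$, we get
\[ I(\GG)=q_e\,I(\GG'')+\mu\,I(\GG'),\qquad \mu\,I(\GG')\subset I(\GG'')\ .\]
We claim that the sequence
\begin{equation}\label{split}
0\longrightarrow I(\GG')\xrightarrow{\ c\mapsto (\mu c,\,-q_ec)\ }
I(\GG'')\oplus I(\GG')\xrightarrow{\ (b,a)\mapsto q_eb+\mu a\ } I(\GG)
\longrightarrow 0
\end{equation}
is exact. Only the middle term needs an argument. Suppose that $q_eb+\mu a=0$. Since
$\mu$ is a non-zero-divisor modulo $q_e$, we have $a=-q_ec$ and $b=\mu c$ for some
$c\in B$. By b) for $\GG'$, an associated prime of $B/I(\GG')$ has depth 2 and
contains $q_d,q_{d'}$ for two crossing chords of $\GG'$. It cannot contain $q_e$,
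because $\{d,d',e\}$ is a forest. So $q_e$ is a non-zero-divisor on $B/I(\GG')$, and
$q_ec\in I(\GG')$ implies $c\in I(\GG')$. This proves the claim.

It follows that $\pd I(\GG)\leq \max\big(\pd I(\GG''),\,\pd I(\GG')+1\big)$. The first
term is bounded as required by induction. If $\GG'$ is non-crossing, then the second
term is 1. If not, then induction and Lemma \ref{shortest} give
\[ \pd I(\GG')+1\leq \max(2,r(\GG')-1)\leq r(\GG)-2\ .\]

\noindent b) The $q_e$ with $e\notin \GG_{\pp}$ are units in $B_{\pp}$, so
$I(\GG)_{\pp}=I(\GG_{\pp})_{\pp}$. This ideal is proper, hence $\GG_{\pp}$ contains
two crossing chords. Put $r=r(\GG_{\pp})$. The module $(B/I(\GG))_{\pp}$ has depth 0.
Independence, the Auslander--Buchsbaum formula and a) for $\GG_{\pp}$ give
\[ 2\leq r\leq \depth B_{\pp}=\pd\,(B/I(\GG))_{\pp}\leq \max(2,r-1)\ .\]
Therefore $r=\depth B_{\pp}=2$. A third chord in $\GG_{\pp}$ would give $r\geq 3$.
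\smallskip

\noindent c) A non-crossing set misses one chord of each crossing pair, so $I(\GG)$
is contained in the intersection. By b), at every associated prime of $B/I(\GG)$ the
ideal $I(\GG)$ localizes to one of the ideals $(q_e,q_{e'})$. So an element of the
intersection maps to 0 in all these localizations of $B/I(\GG)$, and hence it lies in
$I(\GG)$. \hfill $\square$

\subsection{Remark}
When the $q_e$ are indeterminates, $I(\GG)$ is the cover ideal of the graph of
crossings. Then c) is immediate, and (\ref{split}) is a standard splitting of a
monomial ideal, cf.~\cite{FHV}. In our application there are $n(n-1)/2$ elements
$q_e$ in a ring of dimension at most $n+1$, so in general they do not form a regular
sequence. Lemma \ref{shortest} is what allows us to assume independence along forests
only.

\section{Admissible rings and integral denominators}
In this section $R$ is $\ZZ$ or $\QQ$, and tensor products are taken over $R$ unless
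otherwise stated. We construct independent families, and we show that an integer
series which is $\QQ$-planar can be written with integral denominators.

\subsection{Definition}\label{admissible}
A ring is \emph{admissible} over $R$ if it is of the form $C=(1+xD)^{-1}D$, where $D$
is an \'etale $R[x]$-algebra with $D/xD=R$.

Such a ring is regular and noetherian, and the elements of $1+xC$ are invertible. Its
$x$-adic completion is $R[[x]]$, which is therefore faithfully flat over $C$. We view
$C$ as a subring of $R[[x]]$. Its field of fractions is finite over $\QQ(x)$.

\begin{lemma}\label{existence}
Admissible rings are contained in $A_R$. Any finite set of elements of $R[[x]]$ which
are algebraic over $\QQ(x)$ is contained in an admissible ring.
\end{lemma}

\Proof Let $c\in C$. After inverting one element of $1+xD$ we may suppose that $c$
comes from $D$. Since $D/xD=R$, we can choose generators $y_1,\ldots ,y_s$ of the
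$R[x]$-algebra $D$ in $xD$. Then $y_m=xP_m(x,y_1,\ldots ,y_s)$ for some polynomials
$P_m$ over $R$. This is a proper system, so the $y_m$, and with them $c$, lie in
$A_R$.

The union $H$ of the admissible rings is the henselization of the pair $(R[x],(x))$,
and this union is filtered. As $R[x]$ is excellent, the approximation theorem holds
for $H$: any solution in $R[[x]]$ of a polynomial system over $H$ is congruent, modulo
any prescribed power of $x$, to a solution in $H$ (Popescu \cite{Po}, cf.~\cite{St},
Tag 0AH5). A non-zero polynomial over $R[x]$ has finitely many roots in $R[[x]]$, so
they all lie in $H$. \hfill $\square$

\subsection{Horizontal elements}\label{horizontal}
We call an $R$-algebra $C$ \emph{geometrically integral} if it is flat and essentially
of finite type, and $\kappa\t C$ is a domain for every field $\kappa$ over $R$. Then
$S\t C$ is a domain for every domain $S$ over $R$, since it embeds in
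${\rm Frac}(S)\t C$.

Let $C_1,\ldots ,C_n$ be geometrically integral. Then $B:=C_1\t\cdots\t C_n$ is a
noetherian domain. For a chord $e=\{i,j\}$ we put $C_e:=C_i\t C_j\subset B$. An
element $q\in C_e$ is \emph{horizontal} if its image in $\kappa\t C_j$ is non-zero for
every homomorphism from $C_i$ to a field $\kappa$, and the same holds with $i$ and $j$
exchanged. We need two examples.
\smallskip

\noindent (a) An admissible ring $C$ is geometrically integral. Indeed, if $\kappa_0$
is the prime field of $\kappa$, then $\kappa_0\t C$ embeds in $\kappa_0[[x]]$ (by
faithful flatness when $\kappa_0$ is finite), and so $\kappa\t C$ embeds in
$\kappa[[x]]$. If the $C_i$ are admissible, then every $q\in C_e$ with constant term 1
is horizontal, because $q(x_i,0)$ and $q(0,x_j)$ are units.
\smallskip

\noindent (b) Let $R=\QQ$. A finite extension $E$ of $\QQ(x)$ inside $\QQ((x))$ is
geometrically integral, since $\kappa\t E$ embeds in $\kappa((x))$. If the $C_i$ are
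fields of this kind, then every non-zero element of $C_e$ is horizontal.

\begin{prop}\label{depth}
Let $\pp$ be a prime of $B$, and let $F$ be a forest such that $\pp$ contains a
horizontal element of $C_e$ for each $e\in F$. Then $\depth B_{\pp}\geq |F|$. If
moreover $\pp\cap C_m\neq 0$ for some $m$, then $\depth B_{\pp}\geq |F|+1$.
\end{prop}

\Proof If $F$ is empty, then both assertions hold because $B$ is a domain. Otherwise
$F$ has at least two leaves. Choose a leaf $j$, different from $m$ for the second
assertion, and let $e=\{i,j\}$ be its chord. Write $B=B'\t C_j$ and put
$\pp'=\pp\cap B'$. The local homomorphism $B'_{\pp'}\to B_{\pp}$ is flat. Its closed
fibre is a localization of the domain $\kappa(\pp')\t C_j$ at a prime which contains
the non-zero image of a horizontal element of $C_e$. So this fibre has positive depth,
and $\depth B_{\pp}\geq \depth B'_{\pp'}+1$ by \cite{Mat}, Theorem 23.3. We conclude
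by induction, applied to $B'$ and $F\setminus\{e\}$. \hfill $\square$

\begin{cor}\label{regular}
Any family of horizontal elements $q_e\in C_e$ is independent. If $e$ and $e'$ cross,
then the following are non-zero-divisors on $B/(q_e,q_{e'})$: the horizontal elements
of $C_d$ for $d\neq e,e'$, and the non-zero elements of each $C_m$.
\end{cor}

\Proof The first assertion is contained in Proposition \ref{depth}. It implies that
$q_{e'}$ is a non-zero-divisor modulo $q_e$, so every associated prime $\pp$ of
$B/(q_e,q_{e'})$ satisfies $\depth B_{\pp}=2$. A prime which contains $q_e$, $q_{e'}$
and one of the listed elements has depth at least 3, again by Proposition
\ref{depth}. \hfill $\square$

\subsection{Slices}\label{slices}
Put $\Omega:=\QQ[[x_1,\ldots ,x_n]][1/x_1\cdots x_n]$. An \emph{$i$-slice} of
$g\in \Omega$ is the coefficient in $g$ of a monomial in the variables other than
$x_i$. It is an element of $\QQ((x_i))$. For subfields $E_i\subset \QQ((x_i))$ the ring
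$E_1\t_{\QQ}\cdots \t_{\QQ}E_n$ embeds in $\Omega$.

Let $L_i\subset E_i$ be subfields, and let $g$ be an element of this ring whose
$i$-slices lie in $L_i$ for every $i$. Then $g\in L_1\t_{\QQ}\cdots\t_{\QQ}L_n$. To see
it, fix $i$ and write $g=\sum_m\alpha_m\beta_m$, where $\alpha_m\in E_i$ and the
$\beta_m$ are linearly independent elements of the product of the other factors. Each
$\alpha_m$ is a $\QQ$-linear combination of $i$-slices of $g$, so it lies in $L_i$. It
remains to intersect over $i$.

\begin{prop}\label{denominators}
Let $n\geq 2$ and let $f\in \ZZ[[x_1,\ldots ,x_n]]$ be $\QQ$-planar. There exist rings
$C_1,\ldots ,C_n$ admissible over $\ZZ$, an element $N\in B=C_1\t\cdots\t C_n$, and
elements $q_e\in C_e$ with constant term 1, such that $f=N/\prod_eq_e$.
\end{prop}

\Proof Fix a planar expression of $f$. The series in $x_i$ which occur in it generate
a finite extension $E_i$ of $\QQ(x_i)$. Expanding each fraction in the other variables
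shows that the $i$-slices of $f$ lie in $E_i$. They also lie in $\ZZ[[x_i]]$. Finitely
many of them generate the same field over $\QQ(x_i)$ as all of them. By Lemma
\ref{existence} there is an admissible ring $C_i$ over $\ZZ$ whose field of fractions
$L_i$ contains all the $i$-slices of $f$. We enlarge $E_i$ so that it contains $L_i$.

First we find denominators in the rings $C_d$. There are non-zero elements
$r_d\in E_i\t_{\QQ}E_j$, one for each chord $d=\{i,j\}$, such that
$g=f\prod_dr_d$ lies in $E_1\t_{\QQ}\cdots\t_{\QQ}E_n$. The domain $E_i\t_{\QQ}E_j$ is
finite over $L_i\t_{\QQ}L_j$, so $r_d$ divides a non-zero element of the smaller ring.
We replace $r_d$ by this element. Now the $i$-slices of $g$ lie in $L_i$, and so
$g\in L_1\t_{\QQ}\cdots\t_{\QQ}L_n$ by \ref{slices}. After clearing one-variable
denominators we obtain
\begin{equation}\label{twovar}
f\prod_d r_d\in B,\qquad 0\neq r_d\in C_d\ .
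\end{equation}

Next we use the integrality of $f$. The ring $B$ is a localization of an \'etale
$\ZZ[x_1,\ldots ,x_n]$-algebra, so it is normal. Its completion at
$J=(x_1,\ldots ,x_n)$ is $\ZZ[[x_1,\ldots ,x_n]]$, which is faithfully flat over
$(1+J)^{-1}B$. Since $f$ belongs both to this completion and to the field of fractions
of $B$, there is an element $u\in 1+J$ such that $uf\in B$.

Let $\pp$ be one of the finitely many primes of height one of $B$ at which $f$ has a
pole. It contains $u$, and by (\ref{twovar}) the prime $\pp_d=\pp\cap C_d$ is non-zero
for some chord $d$. The quotient $B/\pp_dB$ is the tensor product of $C_d/\pp_d$ with
the remaining $C_l$, so it is a domain by \ref{horizontal}. Hence $\pp=\pp_dB$. Setting
the variables outside $d$ equal to 0 defines a $C_d$-algebra map $B\to C_d$. It sends
$\pp$ into $\pp_d$, and it sends $u$ to an element with constant term 1.

Thus each pole of $f$ contains an element of some $C_d$ with constant term 1. Taking
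for $q_d$ the product of high powers of these elements, we remove all the poles from
$N=f\prod_dq_d$. Since $B$ is normal, $N$ lies in $B$. \hfill $\square$

\section{The main theorem}
We first prove the criterion for algebraicity, and then we derive Fatou's lemma for
bounded supports.

\begin{thm}\label{criterion}
Let $R$ be $\ZZ$ or $\QQ$. Let $C_1,\ldots ,C_n$ be admissible over $R$, let
$N\in B=C_1\t\cdots\t C_n$, and let $q_e\in C_e$ have constant term 1 for each chord
$e$. For $f=N/\prod_eq_e$ the following conditions are equivalent:

\noindent (a) $\wh f$ is $R$-algebraic,

\noindent (b) $\wh f$ is $\QQ$-algebraic,

\noindent (c) $N\in (q_e,q_{e'})B$ for every crossing pair $e,e'$.
\end{thm}

\Proof The implication (a) $\Rightarrow$ (b) is obvious.

\noindent (c) $\Rightarrow$ (a). The family $(q_e)$ is independent by
\ref{horizontal} (a) and Corollary \ref{regular}. Theorem \ref{ideal} c), applied to
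the set of all chords, gives $N=\sum_TN_T\prod_{e\notin T}q_e$, where $N_T\in B$ and
$T$ runs over the non-crossing sets. Therefore
\[ f=\sum_T\frac{N_T}{\prod_{e\in T}q_e}\ .\]
This is $R$-planar by Lemma \ref{existence}, and Proposition \ref{planar} applies.

\noindent (b) $\Rightarrow$ (c). By Proposition \ref{planar} the series $f$ has a
$\QQ$-planar expression. Choose finite extensions $E_i$ of $\QQ(x_i)$ in $\QQ((x_i))$
which contain $C_i$ and all the series in $x_i$ of this expression. Put
$\wB=E_1\t_{\QQ}\cdots\t_{\QQ}E_n$. For each chord $d$ let $r_d\in \wB$ be the product
of all the denominators attached to $d$ in the expression. By \ref{horizontal} (b), the
elements $r_d$, $q_d$ and $q_dr_d$ are horizontal in $\wB$.

Let $e$ and $e'$ cross. Each fraction of the expression omits one of these two chords.
Multiplying by $\prod_dq_dr_d$ we get
\[ N\prod_dr_d\in (q_er_e,\ q_{e'}r_{e'})\wB\ .\]
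By Corollary \ref{regular} we can cancel the $r_d$ with $d\neq e,e'$. Since $r_e$ is a
non-zero-divisor modulo $q_{e'}r_{e'}$, it follows that
$Nr_{e'}\in (q_e,q_{e'}r_{e'})\wB$. Since $r_{e'}$ is a non-zero-divisor modulo $q_e$,
it follows that $N\in (q_e,q_{e'})\wB$.

Let $L$ be the tensor product over $\QQ$ of the fields of fractions of the $C_i$. The
ring $\wB$ is free over $L$, so $N\in (q_e,q_{e'})L$. Finally, $L$ is obtained from $B$
by inverting the non-zero elements of the $C_i$. These are non-zero-divisors on
$B/(q_e,q_{e'})$ by Corollary \ref{regular}. Hence $N\in (q_e,q_{e'})B$.
\hfill $\square$

\subsection{Example}
Take $q_{13}=1-x_1x_3$, $q_{24}=1-x_2x_4$, and all the other $q_e$ equal to 1. For
$N=1$ condition (c) fails, and we recover the fact that
$\sum_{k,l}a_1^ka_2^la_3^ka_4^l$ is not $\QQ$-algebraic. For $N=x_1x_3-x_2x_4$ it holds,
and indeed $f=1/q_{13}-1/q_{24}$.

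\begin{thm}\label{main}
Let $y\in \ser{\ZZ}X$ have its support in $w_1^*\cdots w_n^*$. If $y$ is
$\QQ$-algebraic, then it is $\ZZ$-algebraic.
\end{thm}

\Proof We may suppose that the $w_i$ are non-empty and that $n\geq 2$. Let $\phi$ be
the morphism $a_i\mapsto w_i$. By Eilenberg's cross-section theorem (\cite{Ei}, chapter
IX) there is a rational language $W\subset a_1^*\cdots a_n^*$ which $\phi$ maps
bijectively onto $w_1^*\cdots w_n^*$. Define $f\in \ZZ[[x_1,\ldots ,x_n]]$ by
\[ \wh f=\sum_{u\in W}(y,\phi(u))\,u\ .\]
Then $y=\phi(\wh f\,)$, and $\wh f$ is $\QQ$-algebraic by \ref{proper} (iii). By
Propositions \ref{planar} and \ref{denominators}, the series $f$ has the form required
in Theorem \ref{criterion} with $R=\ZZ$. So $\wh f$ is $\ZZ$-algebraic, and so is $y$,
again by \ref{proper} (iii). \hfill $\square$

\begin{cor}\label{restriction}
Let $y$ be a $\QQ$-algebraic series with integer coefficients and arbitrary support.
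Its restriction to any bounded rational language is $\ZZ$-algebraic. Hence, for every
integer $m$, the reduction modulo $m$ of this restriction is $\ZZ/m\ZZ$-algebraic.
\end{cor}

\Proof The restriction is $\QQ$-algebraic by \ref{proper} (iii), so Theorem \ref{main}
applies to it. A proper system over $\ZZ$ can be reduced modulo $m$. \hfill $\square$

\section{Linear series}
The proof of Theorem \ref{main} may change the shape of the grammar. We show that this
cannot be avoided. Put
\[ q_{12}=1-x_1+x_2,\qquad q_{23}=1-x_2+x_3,\qquad f=\frac1{q_{12}\,q_{23}}
\in \ZZ[[x_1,x_2,x_3]]\ .\]

\begin{thm}\label{linear}
The series $\wh f$ is $\QQ$-linear, but it is not $\ZZ$-linear. So $\QQ$ is not a Fatou
extension of $\ZZ$ for linear series.
\end{thm}

\Proof Put $g=1/q_{12}$ and $h=1/q_{23}$. Since $q_{12}+q_{23}=2-x_1+x_3$, we have
$(2-x_1+x_3)f=g+h$. Hence $u=\wh g-1$, $v=\wh h-1$ and $w=\wh f-1$ satisfy
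\begin{eqnarray*}
u&=&a_1-a_2+a_1u-ua_2\ ,\\
v&=&a_2-a_3+a_2v-va_3\ ,\\
w&=&\tfrac12\,(u+v+a_1-a_3+a_1w-wa_3)\ .
\end{eqnarray*}
Substituting the first two equations for $u$ and $v$ in the third one gives a proper
linear system over $\QQ$.

Now let $y$ be the solution vector of any proper linear system over $\ZZ$. Let $s$ and
$s'$ be words, not both empty. By (\ref{product}), the component $(sys')_{ij}$ is a
combination of the $y_{kl}$, $[k,l]\subset [i,j]$, with coefficients in
$\ZZ[x_1,x_2,x_3]$. The coefficient of $y_{ij}$ is $s_{ii}s'_{jj}$, a polynomial in
$x_i,x_j$ without constant term. By Cramer's rule there is a polynomial
$d_{ij}\in \ZZ[x_i,x_j]$ with constant term 1 such that the entries of $d_{ij}y_{ij}$
are polynomial combinations of 1 and of the entries of the $y_{kl}$ with
$[k,l]\subsetneq [i,j]$.

Let $\OO$ be the local ring of $\QQ[x_1,x_2,x_3]$ at the prime $(q_{12},q_{23})$. In
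$\OO$ a non-zero polynomial in one variable is a unit. A non-zero polynomial in
$x_1,x_2$ is a unit times a power of $q_{12}$, and similarly for $x_2,x_3$ and
$q_{23}$. So the entries of $y_{ii}$, $y_{12}$ and $y_{23}$ lie in $\OO$,
$\OO[1/q_{12}]$ and $\OO[1/q_{23}]$ respectively. If $\wh f$ were $\ZZ$-linear, we would
get
\[ \frac{d_{13}}{q_{12}\,q_{23}}\in \OO[1/q_{12}]+\OO[1/q_{23}]\ ,\]
that is, $d_{13}(q_{12}q_{23})^{m-1}\in (q_{12}^m,q_{23}^m)\OO$ for some $m\geq 1$. As
$q_{12},q_{23}$ is a regular sequence, this forces $d_{13}\in (q_{12},q_{23})\OO$. Thus
$d_{13}(x_1,x_3)$ vanishes on the line $x_2=x_1-1$, $x_3=x_1-2$, and in particular
$d_{13}(0,-2)=0$. But $d_{13}$ has integer coefficients and constant term 1, so
$d_{13}(0,-2)$ is odd. This is a contradiction. \hfill $\square$

\subsection{Remark}
The series $\wh f=\wh g\,\wh h$ is $\ZZ$-algebraic, in agreement with Theorem
\ref{main}. A linear grammar only produces nested chords, so for it the chords
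$\{1,2\}$ and $\{2,3\}$ are incompatible. These two chords lie in a triangle. The third
side carries the pole $2-x_1+x_3$, which cancels in $f$ and is available over $\QQ$ but
not over $\ZZ$. For general grammars the incompatible pairs are the crossing ones, and
they lie in no triangle.

\section{Conclusion}
The table collects the answers to the question of whether $\QQ$ is a Fatou extension of
$\ZZ$.
\[ \begin{array}{l|c|l}
\hbox{family of series}&\hbox{answer}&\hbox{reference}\\
\hline
\hbox{rational, one letter}&\hbox{yes}&\hbox{Fatou \cite{Fa}}\\
\hbox{rational}&\hbox{yes}&\hbox{\cite{Fl}, \cite{BR}}\\
\hbox{algebraic, one letter}&\hbox{yes}&\hbox{Artin approximation, cf.~\ref{existence}}\\
\hline
\hbox{linear}&\hbox{no}&\hbox{Theorem \ref{linear}}\\
\hbox{algebraic, bounded support}&\hbox{yes}&\hbox{Theorem \ref{main}}\\
\hbox{algebraic}&\hbox{open}&
\end{array}\]

By Corollary \ref{restriction}, a counterexample for the last line cannot be detected
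on any one bounded rational language, even after reduction modulo an integer. Our
method gives a separate integral grammar for each such language, with no bound on its
size that is independent of the language. Whether one integral grammar can serve for all
of them is the part of the problem that remains.

\end{document}
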